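\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\crit}{crit}

\title{\textsc{A short proof of the formula for the number of pre-images under harmonic mappings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S\`ete and Zur expressed the number of pre-images under a non-degenerate
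harmonic mapping through its poles and the winding numbers of its caustics.
We obtain their formula from two factorizations: of the mapping into its
leading terms, and of the polynomial defining the critical curves into linear
factors. The proof uses only the basic rules for winding numbers. It needs no
information on the regions bounded by the critical curves, and crossings of
these curves require no separate treatment.
\end{abstract}

\section{Introduction}

Harmonic mappings in the plane are the complex-valued solutions of
$\Delta f = 0$; see~\cite{Duren}. In contrast to a rational function, a
harmonic mapping on the Riemann sphere may take different values a different
number of times. Counting the solutions of $f(z) = \eta$ is a central problem
for harmonic polynomials~\cite{Wilmshurst,KLS} and for the rational harmonic
mappings of gravitational lensing~\cite{KN,BHJR}. The usual tool is the
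argument principle for harmonic mappings~\cite{DHL,ST}.

For a non-degenerate harmonic mapping $f$ (Definition~\ref{def:nondeg}) and a
non-caustic point $\eta$, S\`ete and Zur~\cite[Thm.~3.4]{SZ} proved that the
number of pre-images of $\eta$ is
\begin{equation}\label{eqn:intro}
N_\eta(f) = P(f) + 2 \sum_{\gamma \in \crit} n(f \circ \gamma; \eta),
\end{equation}
where $P(f)$ counts the poles, $\crit$ is the family of critical curves, and
$n$ denotes the winding number. Their proof cuts the sphere along the critical
set, shows that there are finitely many components, and parametrizes the
boundary of each by Euler circuits. These are deformed into Jordan curves at the
crossings. The argument principle for multiply connected domains and known
formulas for the indices of zeros and poles then give a count in each
component, and the counts are added. We know of no other proof in this
generality. Special cases have been derived along the same lines; see,
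e.g.,~\cite{Sampson}.

Here we prove~\eqref{eqn:intro} without cutting the sphere. Let $\omega$ be
the dilatation of $f$, and let $\sigma = \pm 1$ be the sign of
$1 - \abs{\omega}$. There are two steps.

(1) In Section~\ref{sect:leading} we divide $f - \eta$ by its leading terms at
all finite zeros and poles $s$. The quotient is continuous and has no zeros in
$\C$. This expresses $n(f \circ \gamma; \eta)$ through the numbers
$n(\gamma; s)$, for every closed curve $\gamma$ avoiding these points.

(2) In Section~\ref{sect:curves} we write $\omega = p/q$. The critical curves
are traced by the roots of $p - e^{it} q$. The product of the differences
between $s$ and these roots is a quotient of two linear functions of $e^{it}$,
which gives $2 \sum_{\gamma} n(\gamma; s) = \sigma(s) - \sigma(\infty)$.

Inserting (2) into (1) yields~\eqref{eqn:intro}; see
Theorem~\ref{thm:counting}. The same computation covers the images of isolated
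critical points, which are excluded in~\cite[Thm.~3.4]{SZ}.

The ingredients have precedents. Dividing out zeros and poles is the classical
route to the argument principle; for continuous functions it goes back at
least to Eilenberg~\cite{Eilenberg}. The dominant-term comparison is the one used to
determine indices in~\cite{DHL,ST}. The rationality of $\omega$ is not new,
cf.~\cite{SZtransport}, and Witt~\cite{Witt} described the critical curves of
point mass lenses by the roots of a polynomial depending on a phase. For
disjoint Jordan curves, the identity in (2) is the familiar count of nested
boundary curves; see, e.g.,~\cite[Sect.~7]{BEL}. Our contribution is to
combine (1) with an algebraic proof of (2), which removes the topology of the
critical set from the proof of~\eqref{eqn:intro}.

\section{Preliminaries}

We fix the notation, mostly following~\cite{SZ}. At a point
$s \in \hC = \C \cup \{\infty\}$ we use the local coordinate $\zeta = z - s$,
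or $\zeta = 1/z$ if $s = \infty$. A function $f$ is harmonic at $s$ if and only
if, for small $\abs{\zeta}$, it has a convergent expansion
\begin{equation}\label{eqn:regular}
f(z) = \sum_{j=0}^\infty a_j \zeta^j + \conj{\sum_{j=0}^\infty b_j \zeta^j}.
\end{equation}
If $f$ is not constant near $s$, the \emph{multiplicity} of $s$ as a pre-image
of $f(s)$ is the least $k \geq 1$ with $(a_k, b_k) \neq (0,0)$.

\subsection{Critical set and caustics}

For a harmonic mapping $f$, the Wirtinger derivatives $\partial_z f$ and
$\partial_z \conj{f}$ are analytic. The \emph{Jacobian} and the (second
complex) \emph{dilatation} of $f$ are
\begin{equation*}
J_f = \abs{\partial_z f}^2 - \abs{\partial_z \conj{f}}^2
\quad \text{and} \quad
\omega = \partial_z \conj{f} / \partial_z f,
\end{equation*}
with removable singularities of $\omega$ removed. The zeros of $J_f$ in $\C$
form the \emph{critical set} $\cC$, and $f(\cC)$ is the set of \emph{caustic
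points}. A pre-image in $\C \setminus \cC$ has multiplicity one, since
$\abs{a_1} \neq \abs{b_1}$ there.

\subsection{The winding along a curve}

Let $u$ be continuous and non-zero on a curve $\gamma$. The \emph{winding}
$W(u; \gamma)$ is the increment of a continuous argument of $u \circ \gamma$,
divided by $2\pi$. For closed $\gamma$ we put
$n(\gamma; s) = W(z - s; \gamma)$, so that
$n(f \circ \gamma; \eta) = W(f - \eta; \gamma)$. We use three standard rules.
\begin{enumerate}
\item[(W1)] $W(uv; \gamma) = W(u; \gamma) + W(v; \gamma)$ and
$W(\conj{u}; \gamma) = -W(u; \gamma)$.
\item[(W2)] If $\gamma$ is closed, $v$ is continuous and $\abs{v} < \abs{u}$
on $\gamma$, then $W(u + v; \gamma) = W(u; \gamma)$.
\item[(W3)] If $\gamma$ is closed and $u$ is continuous and non-zero on all
of $\C$, then $W(u; \gamma) = 0$.
\end{enumerate}
Rule (W2) holds because $1 + v/u$ stays in the right half-plane, and (W3)
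follows by shrinking $\gamma$ to a point.

\section{The number of pre-images}

We work with the class of mappings introduced in~\cite[Def.~3.1]{SZ}.

\begin{definition}\label{def:nondeg}
A harmonic mapping $f$ is \emph{non-degenerate} if
\begin{enumerate}
\item it is harmonic on $\hC$ except at finitely many poles,
\item near each pole, in the local coordinate $\zeta$,
\begin{equation}\label{eqn:pole}
f(z) = \sum_{j=-m}^\infty a_j \zeta^j
+ \conj{\sum_{j=-m}^\infty b_j \zeta^j} + c \log\abs{\zeta}
\end{equation}
with $m \geq 1$ and $\abs{a_{-m}} \neq \abs{b_{-m}}$,
\item its critical set $\cC$ is bounded.
\end{enumerate}
We call $m$ the \emph{order} of the pole, and write $P(f)$ for the sum of the
orders of all poles in $\hC$.
\end{definition}

From now on, $f$ is non-degenerate.

\subsection{Factoring out the leading terms}\label{sect:leading}

We first read off what we need from the local expansions.

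\begin{lemma}\label{lem:local}
\begin{enumerate}
\item The dilatation $\omega$ is a rational function, possibly a constant
in $\hC$.
\item Let $\eta \in \C$, and let $s \in \hC$ be a zero or a pole of $f - \eta$.
Let $k = k_s$ be the multiplicity of the zero, or minus the order of the pole.
Then there is $(\alpha, \beta) \neq (0,0)$ with $\omega(s) = \beta/\alpha$ and
\begin{equation*}
f(z) - \eta = L_s(z) + o(\abs{\zeta}^k) \quad \text{as } z \to s,
\quad \text{where } L_s(z) = \alpha \zeta^k + \conj{\beta \zeta^k}.
\end{equation*}
\item The set $\cL = \{ z \in \hC : \abs{\omega(z)} = 1 \}$ contains neither
$\infty$ nor a pole of $f$. In particular, $\cL \subseteq \cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Differentiating~\eqref{eqn:regular} and~\eqref{eqn:pole} shows that
$\partial_z f$ and $\partial_z \conj{f}$ are meromorphic on $\hC$, hence
rational. They do not both vanish identically, since $\cC$ is bounded. In
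particular, $f$ is not constant near any point.

2. Take $(\alpha, \beta) = (a_k, b_k)$. The remaining terms of $f - \eta$,
including the logarithm at a pole, are $o(\abs{\zeta}^k)$. Moreover,
\begin{equation*}
\omega = \frac{\partial_\zeta \conj{f}}{\partial_\zeta f}
= \frac{k \beta \zeta^{k-1} + O(\abs{\zeta}^k)}
{k \alpha \zeta^{k-1} + O(\abs{\zeta}^k)}
\to \frac{\beta}{\alpha} \in \hC \quad \text{as } \zeta \to 0.
\end{equation*}

3. At a pole, $\abs{\omega} = \abs{b_{-m}/a_{-m}} \neq 1$. Hence
$\cL \cap \C \subseteq \cC$. If $\abs{\omega(\infty)} = 1$, then
$\cL \cap \C$ is unbounded, because $\omega$ is constant or an open map. This
contradicts the boundedness of $\cC$.
\end{proof}

On $\hC \setminus \cL$ we define
\begin{equation*}
\sigma(z) = \begin{cases}
+1 & \text{if } \abs{\omega(z)} < 1, \\
-1 & \text{if } \abs{\omega(z)} > 1.
\end{cases}
\end{equation*}
Thus $\sigma(s)$ tells which of the two terms of $L_s$ is the larger one.

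\begin{lemma}\label{lem:factor}
Let $\eta \in \C \setminus f(\cL)$. Then the set $S \subseteq \hC$ of zeros and
poles of $f - \eta$ is finite and disjoint from $\cL$. Every closed curve
$\gamma$ in $\C \setminus S$ satisfies
\begin{equation}\label{eqn:factor}
n(f \circ \gamma; \eta) = \sum_{s \in S \cap \C} \sigma(s) \, k_s \, n(\gamma; s),
\end{equation}
and we have
\begin{equation}\label{eqn:balance}
\sum_{s \in S} \sigma(s) \, k_s = 0.
\end{equation}
\end{lemma}

\begin{proof}
No $s \in S$ lies on $\cL$, by the choice of $\eta$ and
Lemma~\ref{lem:local}. Hence $\abs{\alpha} \neq \abs{\beta}$ in $L_s$. The
bound $\abs{L_s} \geq \bigl| \abs{\alpha} - \abs{\beta} \bigr| \,
\abs{\zeta}^{k_s}$ shows that $L_s$ has no zeros in $\C \setminus \{s\}$ for
finite $s$, and that for every $s \in S$
\begin{equation}\label{eqn:limit}
(f(z) - \eta)/L_s(z) \to 1 \quad \text{as } z \to s.
\end{equation}
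So the closed set $S \subseteq \hC$ is discrete, and therefore finite.
By~\eqref{eqn:limit}, the quotient
\begin{equation*}
(f - \eta) \Big/ \prod_{s \in S \cap \C} L_s
\end{equation*}
extends to a continuous function without zeros on $\C$. Rules (W3) and (W1)
give $W(f - \eta; \gamma) = \sum_{s \in S \cap \C} W(L_s; \gamma)$. By (W2),
the function $L_s$ has the same winding as its larger term, i.e.,
\begin{equation}\label{eqn:leading}
W(L_s; \gamma) = \sigma(s) \, k_s \, W(\zeta; \gamma).
\end{equation}
Since $\zeta = z - s$ for finite $s$, this proves~\eqref{eqn:factor}.

Now let $\gamma$ be a large, positively oriented circle about $0$, so that
$n(\gamma; s) = 1$ in~\eqref{eqn:factor}. If $\infty \notin S$, then $f - \eta$
has a finite non-zero limit at $\infty$, and the left-hand side
of~\eqref{eqn:factor} is $0$ by (W2). If $\infty \in S$, it equals
$W(L_\infty; \gamma) = -\sigma(\infty) k_\infty$, by~\eqref{eqn:limit}, (W2)
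and~\eqref{eqn:leading} with $\zeta = 1/z$. Both cases
give~\eqref{eqn:balance}.
\end{proof}

\subsection{Winding numbers of the critical curves}\label{sect:curves}

The \emph{critical curves} parametrize $\cL$ by the argument of $\omega$. More
precisely, $\crit$ denotes any finite family of closed curves
$\gamma : [0, 2\pi \ell_\gamma] \to \cL$, with positive integers
$\ell_\gamma$, such that
\begin{equation*}
\omega(\gamma(t)) = e^{it},
\end{equation*}
and such that the curves together pass exactly once through all but finitely
many points of $\cL$. The curves in~\cite[Sect.~3.1]{SZ} form such a family,
after a shift of their starting points. It will not matter how the arcs are
joined at a crossing.

Write $\omega = p/q$ with coprime polynomials $p, q$, let
$d = \max\{\deg p, \deg q\}$, and let $p_d, q_d$ be the coefficients of $z^d$.
(A constant $\omega$ corresponds to $d = 0$ and $\cL = \varnothing$.) Since
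$\omega(\infty) = p_d/q_d$, we have $\abs{p_d} \neq \abs{q_d}$. Hence
$p - e^{it} q$ has degree $d$ for every real $t$. Its roots are the solutions
of $\omega(z) = e^{it}$, and they are simple unless $e^{it}$ is one of the
finitely many critical values of $\omega$.

This also shows that a family $\crit$ exists. The roots of a polynomial of
fixed degree, whose coefficients are continuous on a real interval, can be
numbered as continuous functions on that interval; see~\cite[Ch.~II,
Thm.~5.2]{Kato}. We obtain $d$ paths on $[0, 2\pi]$ whose end points are a
permutation of their starting points, and join them along the cycles of this
permutation.

\begin{lemma}\label{lem:curves}
For every $s \in \C \setminus \cL$,
\begin{equation}\label{eqn:curves}
2 \sum_{\gamma \in \crit} n(\gamma; s) = \sigma(s) - \sigma(\infty).
\end{equation}
\end{lemma}

\begin{proof}
Cut the critical curves at the multiples of $2\pi$ into paths
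$z_j : [0, 2\pi] \to \cL$. For all but finitely many $t$, the points $z_j(t)$
list the $d$ simple roots of $p - e^{it} q$, each exactly once. Therefore
\begin{equation*}
\prod_{j=1}^d (s - z_j(t)) = \frac{p(s) - e^{it} q(s)}{p_d - e^{it} q_d}
\end{equation*}
for these $t$, and by continuity for all $t \in [0, 2\pi]$. By (W1), the
left-hand side winds $\sum_{\gamma \in \crit} n(\gamma; s)$ times about $0$.
By (W2), the numerator on the right winds once if $\abs{p(s)} < \abs{q(s)}$ and
not at all if $\abs{p(s)} > \abs{q(s)}$, that is, $(1 + \sigma(s))/2$ times.
Likewise, the denominator winds $(1 + \sigma(\infty))/2$ times. Subtracting
gives~\eqref{eqn:curves}.
\end{proof}

\subsection{The counting formula}

It remains to combine the last two lemmas.

\begin{theorem}\label{thm:counting}
Let $f$ be a non-degenerate harmonic mapping, and let $\eta \in \C$ be a
non-caustic point or, more generally, any point outside $f(\cL)$. Then the
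number $N_\eta(f)$ of pre-images of $\eta$ in $\hC$, counted with multiplicity,
is finite, and
\begin{equation*}
N_\eta(f) = P(f) + 2 \sum_{\gamma \in \crit} n(f \circ \gamma; \eta).
\end{equation*}
\end{theorem}

\begin{proof}
Sum~\eqref{eqn:factor} over $\gamma \in \crit$ and insert~\eqref{eqn:curves}.
A term for $s = \infty$ may be included, since it vanishes. Using
$\sigma(s)^2 = 1$, we get
\begin{equation*}
2 \sum_{\gamma \in \crit} n(f \circ \gamma; \eta)
= \sum_{s \in S} \sigma(s) k_s \bigl( \sigma(s) - \sigma(\infty) \bigr)
= \sum_{s \in S} k_s - \sigma(\infty) \sum_{s \in S} \sigma(s) k_s.
\end{equation*}
The first sum on the right is $N_\eta(f) - P(f)$, and the second is zero
by~\eqref{eqn:balance}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{thm:counting} contains~\cite[Thm.~3.4]{SZ}. There, a pole is
counted with the absolute value of the winding of $f$ on a small circle about
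it, which is its order by~\eqref{eqn:limit} and~\eqref{eqn:leading}. If $\eta$
is not a caustic point, all its pre-images in $\C$ are simple. The same holds
for a pre-image at $\infty$, unless $f(1/\zeta)$ has a critical point at
$\zeta = 0$. In that case one has to regard $f(\infty)$ as a caustic point or
to count the multiplicity, as $f(z) = z^{-2}$ and $\eta = 0$ show. The theorem
covers both conventions.

\item Let $N_\eta^\pm(f)$ and $P^\pm(f)$ count the pre-images and poles with
$\sigma = \pm 1$. By~\eqref{eqn:balance}, the two differences
$N_\eta^\pm(f) - P^\pm(f)$ are equal. Hence the sense-preserving and the
sense-reversing pre-images are counted separately by
\begin{equation*}
N_\eta^\pm(f) = P^\pm(f) + \sum_{\gamma \in \crit} n(f \circ \gamma; \eta).
\end{equation*}
\end{enumerate}
\end{remark}

\begin{example}
For $f(z) = \frac{1}{3} z^3 + \frac{1}{2} \conj{z}^2$
from~\cite[Ex.~4.4]{SZ} we have $P(f) = 3$, $\omega(z) = 1/z$, and the single
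critical curve $\gamma(t) = e^{-it}$. The origin is an isolated critical point,
so $\eta = 0$ is a caustic point, but it is not in $f(\cL)$. The curve
$f(\gamma(t)) = \frac{1}{3} e^{-3it} + \frac{1}{2} e^{2it}$ winds twice about
$0$, and Theorem~\ref{thm:counting} gives $N_0(f) = 7$. Indeed, $f$ has a
double zero at $0$ and five simple zeros, given by $z^5 = -(3/2)^5$.
\end{example}

\section{Outlook}

Harmonicity entered the proof only through Lemma~\ref{lem:local}: at each zero
and pole there is a leading term $\alpha \zeta^k + \conj{\beta \zeta^k}$, and
one rational function decides which of its two parts dominates. It would be
interesting to find other natural classes of mappings with these two
properties.

\begin{thebibliography}{99}
\footnotesize

\bibitem{BEL}
C.~J. Bishop, A.~Eremenko, and K.~Lazebnik, \emph{On the shapes of rational
lemniscates}, arXiv:2407.14610.

\bibitem{BHJR}
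P.~M. Bleher, Y.~Homma, L.~L. Ji, and R.~K.~W. Roeder, \emph{Counting zeros of
harmonic rational functions and its application to gravitational lensing},
Int. Math. Res. Not. IMRN (2014), pp.~2245--2264.

\bibitem{Duren}
P.~Duren, \emph{Harmonic Mappings in the Plane}, Cambridge University Press,
Cambridge, 2004.

\bibitem{DHL}
P.~Duren, W.~Hengartner, and R.~S. Laugesen, \emph{The argument principle for
harmonic functions}, Amer. Math. Monthly, 103 (1996), pp.~411--415.

\bibitem{Eilenberg}
S.~Eilenberg, \emph{Transformations continues en circonf\'erence et la
topologie du plan}, Fund. Math., 26 (1936), pp.~61--112.

\bibitem{Kato}
T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer,
Berlin, 1976.

\bibitem{KLS}
D.~Khavinson, S.-Y. Lee, and A.~Saez, \emph{Zeros of harmonic polynomials,
critical lemniscates, and caustics}, Complex Anal. Synerg., 4 (2018);
arXiv:1508.04439.

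\bibitem{KN}
D.~Khavinson and G.~Neumann, \emph{On the number of zeros of certain rational
harmonic functions}, Proc. Amer. Math. Soc., 134 (2006), pp.~1077--1085.

\bibitem{Sampson}
E.~Sampson, \emph{Zeros of harmonic functions whose caustic is a non-singular
image of an epicycloid}, arXiv:2508.06724.

\bibitem{SZ}
O.~S\`ete and J.~Zur, \emph{Number and location of pre-images under harmonic
mappings in the plane}, Ann. Fenn. Math., 46 (2021), pp.~225--247;
arXiv:1908.08759.

\bibitem{SZtransport}
O.~S\`ete and J.~Zur, \emph{The transport of images method: computing all zeros
of harmonic mappings by continuation}, IMA J. Numer. Anal., 42 (2022);
arXiv:2011.00079.

\bibitem{ST}
T.~J. Suffridge and J.~W. Thompson, \emph{Local behavior of harmonic mappings},
Complex Variables Theory Appl., 41 (2000), pp.~63--80.

\bibitem{Wilmshurst}
A.~S. Wilmshurst, \emph{The valence of harmonic polynomials}, Proc. Amer. Math.
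Soc., 126 (1998), pp.~2077--2081.

\bibitem{Witt}
H.~J. Witt, \emph{Investigation of high amplification events in light curves of
gravitationally lensed quasars}, Astron. Astrophys., 236 (1990), pp.~311--322.

\end{thebibliography}

\end{document}
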